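\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Subgroups of prime exponent in simple groups]{Elements of Prime Order and Subgroups of Prime Exponent in Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

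\begin{abstract}
We show that for every prime $p$, every finite quasi-simple group has a subgroup of exponent dividing $p$ and class less than $p$ which meets all conjugacy classes of elements of order $p$. The case $p=2$ is a theorem of Guralnick and Robinson. The bound on the class is sharp, and for $p\ge7$ we determine exactly when the subgroup can be chosen abelian.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. We call a subgroup of $G$ \emph{$p$-wide} if it has exponent dividing $p$, has nilpotency class at most $p-1$, and meets every conjugacy class of elements of order $p$ in $G$. Following Capdeboscq and Parker \cite{CP}, we call an abelian $p$-wide subgroup \emph{$p$-broad}.

For $p=2$ both notions reduce to the broad subgroups of Guralnick and Robinson, who proved in \cite{GR} that every finite quasi-simple group has one (see \cite{GR2} for a quantitative sequel). They also gave examples of simple groups with no $p$-broad subgroup for odd $p$. However, an elementary abelian $2$-group is the same thing as a group of exponent dividing $2$. Read in this way, their theorem holds for all primes, with no exceptions.

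\begin{theorem}\label{t:main}
Every finite quasi-simple group has a $p$-wide subgroup, for every prime $p$.
\end{theorem}

We prove this for odd $p$, using the classification of finite simple groups, and quote \cite{GR} for $p=2$. The bound $p-1$ on the class cannot be lowered for any odd $p$: it is attained in $\PSL_{p^2}(q)$ whenever $p$ divides $q-1$ exactly once (Theorem \ref{t:cross}).

For $p\ge7$ we can also say when an abelian subgroup suffices. We write $n_p$ for the $p$-part of $n$, and $\PSL^+=\PSL$, $\PSL^-=\PSU$.

\begin{theorem}\label{t:abelian}
Let $G$ be a finite quasi-simple group, let $S=G/Z(G)$, and let $p\ge7$. Then $G$ has no $p$-broad subgroup if and only if one of the following holds:
\begin{enumerate}
\item $S$ is of Lie type in characteristic $p$, and is neither $\PSL_2(q)$ nor a group $\PSL_3^\eps(q)$ with $3\nmid q-\eps$;
\item $S=\PSL_n^\eps(q)$ with $1<(q-\eps)_p<n_p$, and $p\nmid|Z(G)|$;
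\item $S=He$ and $p=7$.
\end{enumerate}
\end{theorem}

For $p=3$ and $5$ we leave the existence of $p$-broad subgroups undecided for groups of Lie type in characteristic $p$ and for the exceptional triple covers. We can nevertheless extend the character-theoretic application \cite[Corollary 3]{GR} from $p=2$ to all primes.

\begin{corol}\label{c:char}
Let $G\ne1$ be a finite group with $O_{p'}(G)=1$. Then $F^*(G)$ contains an element $x$ of order $p$ such that all but at most $|C_G(x)|$ irreducible characters of $G$ lie over characters of $F^*(G)$ of $p$-defect zero.
\end{corol}

The closest earlier work for odd primes is \cite{CP}. It determines which alternating and sporadic simple groups have $p$-broad subgroups, and we quote that result. It also uses $3$-broad subgroups of certain groups of Lie type, so it may overlap with Section \ref{s:cross}.

The main case of Theorem \ref{t:main} is that of defining characteristic. Over an algebraically closed field of good characteristic, the restricted nullcone is the closure of a Richardson orbit \cite{NPV,CLNP}, and we take our Levi subgroups from those papers. The difficulty is that a class of the algebraic group may split in the finite group, and a unipotent radical can meet some of the resulting classes and miss others. This already happens for Jordan type $(3,1,1)$ and the stabilizer of a totally isotropic plane in $\SO_5(q)$.

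Theorem \ref{t:main} is proved in Sections \ref{s:alt}--\ref{s:cross}. Sections \ref{s:abelian} and \ref{s:char} contain the proofs of Theorem \ref{t:abelian} and Corollary \ref{c:char}. From now on $p$ is odd.

\section{Alternating and Sporadic Groups}\label{s:alt}

We begin with some general observations. Factoring out a central $p'$-subgroup does not affect the existence of $p$-wide or $p$-broad subgroups. A group with abelian Sylow $p$-subgroups has a $p$-broad subgroup. So does a group with at most two classes of subgroups of order $p$, since one of the classes is represented in the center of a Sylow $p$-subgroup.

A finite $p$-group of class less than $p$ is regular, so its elements of order dividing $p$ form a subgroup. This gives the following.

\begin{lem}\label{l:lift}
Let $Z$ be a central $p$-subgroup of $G$, and let $Q/Z$ be $p$-wide in $G/Z$. If $Q$ has class less than $p$, then $\Omega_1(Q)$ is $p$-wide in $G$. This applies in particular if $Q/Z$ is abelian.
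\end{lem}

\begin{lem}
Theorem \ref{t:main} holds if $G/Z(G)$ is alternating or sporadic.
\end{lem}

\begin{proof}
By \cite[Lemmas 3.5 and 3.6]{CP}, an alternating or sporadic simple group $S$ has a $p$-broad subgroup except when $(S,p)=(HS,5)$ or $(He,7)$, where it has none. In these two cases a Sylow $p$-subgroup is extraspecial of order $p^3$ and exponent $p$, and the Schur multiplier is a $p'$-group \cite{At}. In all other cases Lemma \ref{l:lift} applies.
\end{proof}

\section{Groups of Lie type in characteristic $p$}\label{s:def}

In ${}^2G_2(q)$, the elements of order dividing $3$ in a Sylow $3$-subgroup form an abelian subgroup \cite{Wa}, which is therefore $3$-broad. We exclude these groups for the rest of the section.

Let $X$ be a connected reductive group over $\overline{\FF}_p$ with Frobenius map $F$ defining an $\FF_q$-structure. Fix an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup $B$. Let $\Phi$ be the root system and $W$ the Weyl group. Simple roots are numbered as in Bourbaki.

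For $X$ simple, we shall find an $F$-stable normal subgroup $Q$ of $B$, generated by root subgroups and of class less than $p$, such that every element of order $p$ in $X^F$ is $X^F$-conjugate into $Q$. This statement does not depend on the isogeny type. Such a $Q$ has exponent $p$ by regularity. Since $X^F=O^{p'}(X^F)B^F$, it follows that $Q^F$ is $p$-wide in $O^{p'}(X^F)$.

For a weighted Dynkin diagram $\lambda$, let $P_\lambda$ be the standard parabolic subgroup given by the roots of weight at least $0$. Let $U_\lambda$ be the product of the root subgroups of weight at least $2$. Clarke and Premet \cite{ClP} proved the following in all characteristics.
\begin{quote}
There are dense open $P_\lambda$-stable subsets $U_\lambda^\circ\subseteq U_\lambda$, permuted by $F$, such that for each unipotent $u\in X$ there is exactly one pair $(\lambda,gP_\lambda)$ with $g^{-1}ug\in U_\lambda^\circ$.
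\end{quote}
We call $\lambda$ the diagram of $u$. If $u\in X^F$, then $\lambda$ is $F$-stable, and Lang's theorem shows that $u$ is $X^F$-conjugate into $U_\lambda$. We take the labels, diagrams and centralizers of unipotent classes from \cite[Chapter 13]{Ca} and \cite[Chapter 22]{LS}, and their orders from \cite{La}.

A \emph{split Levi subgroup} is an $F$-stable Levi subgroup $L$ of an $F$-stable parabolic subgroup $P$. Let $\UU_X(L)$ be the set of elements of $X^F$ which are $X^F$-conjugate into $R_u(P)$. It is the support of the character obtained by Harish-Chandra induction from the regular character of $L^F$. Hence it does not depend on the choice of $P$ (see \cite{DM}). For an $F$-stable set $J$ of simple roots, we write $P_J$ for the standard parabolic subgroup and $\UU(J)$ for the set attached to its Levi subgroup.

\begin{lem}\label{l:levi}
Let $L,L',M$ be split Levi subgroups containing $T$.
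\begin{enumerate}
\item If $L,L'\le M$ and $\UU_M(L)\subseteq\UU_M(L')$, then $\UU_X(L)\subseteq\UU_X(L')$. In particular this holds if $L'\le L$.
\item $\UU_M(L\cap M)\subseteq\UU_X(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose the parabolic subgroups for $L$ and $L'$ inside an $F$-stable parabolic subgroup $R$ with Levi subgroup $M$, and work modulo $R_u(R)$. For (2), let $P$ be an $F$-stable parabolic subgroup with Levi subgroup $L$. Then $P\cap M$ is parabolic in $M$, with Levi subgroup $L\cap M$ and unipotent radical $R_u(P)\cap M$.
\end{proof}

Let $\rho$ be half the sum of the positive roots, and put
\[
\Phi_0=\{\alpha\in\Phi: p\text{ divides }\langle\rho,\alpha^\vee\rangle\}.
\]

\begin{thm}\label{t:good}
Suppose that $p$ is good for $X$ and that $X^F$ has no factor of type $G_2$ or ${}^3D_4$. Then $\Phi_0$ is the root system of a split Levi subgroup $L_X\ge T$, and $\UU_X(L_X)$ contains every element of order $p$ in $X^F$. Moreover, $L_X$ is a Levi subgroup of an $F$-stable parabolic subgroup whose unipotent radical has class less than $p$.
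\end{thm}

This reduces at once to the case where $\Phi$ is irreducible, which occupies the next two subsections.

\subsection{Classical Groups}

Take $X=\GL_n$, $\Sp_n$ or $\SO_n$, and let $V$ be the natural module for $X^F$. We replace a unipotent element $u$ by its Cayley transform $x=(1-u)(1+u)^{-1}$. This is nilpotent with the same Jordan block sizes, and is skew-adjoint if $V$ carries a form. It acts as zero on the factors of a flag precisely when $u$ acts trivially on them.

\begin{lem}\label{l:linear}
If $x$ is an endomorphism of $V$ with $x^k=0$, then $x$ acts as zero on the factors of a flag with $k$ factors whose dimensions differ by at most $1$.
\end{lem}

\begin{proof}
List a Jordan basis block by block, and label its vectors $1,\dots,k$ cyclically. The labels in each block are distinct. Permute them within each block so that $x$ lowers labels, and filter $V$ by the labels.
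\end{proof}

Put $c=0,1,2$ according as $V$ is orthogonal, unitary or symplectic.

\begin{lem}\label{l:forms}
Let $k=2m+1$. Let $d_0,\dots,d_m\ge0$ satisfy $d_0+2(d_1+\dots+d_m)=n$, and suppose that the numbers $d_0+c-1,d_1,\dots,d_m$ differ pairwise by at most $1$. After a suitable reordering of $d_1,\dots,d_m$, every skew-adjoint $x$ with $x^k=0$ admits totally isotropic subspaces $0=W_0\le\dots\le W_m$ with
\[
\dim W_i/W_{i-1}=d_i,\qquad xW_i\le W_{i-1},\qquad xW_m^\perp\le W_m.
\]
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $r_i$ be the number of Jordan blocks of size $i$.

Consider the form $(x^{k-2}v,w)$ on $\ker x^{k-1}$. Its radical is $xV+\ker x^{k-2}$, which has codimension $r_{k-1}$. The form is alternating, skew-Hermitian or symmetric according as $c=0,1,2$. So its anisotropic part has dimension $a\le\min(c,r_{k-1})$. Let $N$ be a maximal totally isotropic subspace for this form, and let $A=N^\perp$ with respect to the original form. Then
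\[
A\le\ker x\cap xV,\qquad x^{k-2}A^\perp\le A,\qquad \dim A=r_k+\tfrac12(r_{k-1}+a).
\]
The original form on $\ker x$ has radical $\ker x\cap xV$, of codimension $r_1$. Its anisotropic part has dimension $a'\le 2-c$. A maximal totally isotropic subspace $A'$ of $\ker x$ therefore contains $A$ and has dimension $\sum_{i\ge2}r_i+\frac12(r_1-a')$. Hence
\[
k\dim A\le kr_k+(k-1)r_{k-1}+a\le n+c,\qquad k\dim A'\ge n-a'\ge n+c-2.
\]

Write $n+c-1=ks+t$ with $0\le t<k$. Of the $k$ numbers $d_0+c-1,d_1,d_1,\dots,d_m,d_m$, exactly $t$ equal $s+1$ and the others equal $s$. If $t\le k-2$, we may arrange that $d_1=s$. If $t=k-1$, we may arrange that $d_1=s+1$. In both cases the inequalities above give $\dim A\le d_1\le\dim A'$. Choose $W_1$ of dimension $d_1$ between $A$ and $A'$. Then $x^{k-2}=0$ on $W_1^\perp/W_1$, and induction applies.
\end{proof}

We can now prove Theorem \ref{t:good} for classical groups. Write $\rho=\sum\rho_i\varepsilon_i$ in the usual coordinates. Grade the natural module by $\ZZ/p$, giving the weight $\pm\varepsilon_i$ the degree $\pm\rho_i$ and the zero weight the degree $0$. This defines a grading $V=\bigoplus V_j$ whose connected stabilizer $L_X$ has root system $\Phi_0$. If there is a form, then $V_j$ is dual to $V_{-j}$.

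Before reduction modulo $p$, the degrees form an arithmetic progression with difference $1$. The only modifications are an extra $0$ in the orthogonal case and a missing $0$ in the symplectic case. Thus the numbers $d_j=\dim V_j$ are as in Lemma \ref{l:linear} or Lemma \ref{l:forms}, with $k=p$. By Witt's theorem $X^F$ is transitive on the flags with given dimensions. (In the orthogonal case $d_0>0$, so the flag is fixed by a reflection.) Hence every element of order $p$ lies in $\UU_X(L_X)$. The flag, extended by perpendicular spaces if there is a form, has $p$ factors. So the unipotent radical of its stabilizer has class less than $p$.

The same lemmas with $k=2$ or $3$ give the following inclusions, for any odd $q$.
\begin{enumerate}
\item[(a)] In $A_3$, we have $\UU(\{1,2\})\subseteq\UU(\{1,3\})$.
\item[(b)] In $A_4$, we have $\UU(\{1,2,3\})\subseteq\UU(\{1,2,4\})$.
\item[(c)] In $A_3$ and ${}^2A_3$, we have $\UU(\{1,3\})\subseteq\UU(\{2\})$.
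\item[(d)] In split $X=\SO_{10}$, we have $\UU_X(\GL_4\times\SO_2)\subseteq\UU_X(\GL_3\times\SO_4)$.
\end{enumerate}

\subsection{Exceptional Groups in Good Characteristic}

Let $X$ be simple of type $F_4$, $E_6$, $E_7$ or $E_8$, with $p$ good. Let $\gamma$ be the graph automorphism induced by $F$, so that $\gamma^2=1$.

As $p$ is good, $\ZZ\Phi^\vee/\ZZ\Phi_0^\vee$ has no $p$-torsion. So if $\alpha^\vee+\gamma\alpha^\vee\in\QQ\Phi_0^\vee$, then $p$ divides $2\langle\rho,\alpha^\vee\rangle$ and $\alpha\in\Phi_0$. This says that $\Phi_0$ is the root system of the centralizer of an $\FF_q$-split torus, which is a split Levi subgroup $L_X$.

If $p$ is at least the Coxeter number, then $L_X=T$ and the theorem is clear. Otherwise, listing the coroots of height divisible by $p$ shows that $\Phi_0$ is $W^F$-conjugate to the subsystem spanned by the set $J(p)$ in Table \ref{tab:J} (compare \cite{CLNP}). The type determines the conjugacy class in all these cases except $3A_1$ in $E_7$. There the sum of the three roots of height $11$ is congruent to $\alpha_1$ modulo $2\ZZ\Phi$. So it is not twice a weight, and the class is $(3A_1)'$.

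\begin{table}[ht]
\caption{The sets $J(p)$}\label{tab:J}
\small
\begin{tabular}{llll|llll}
$X$&$p$&$J(p)$&type&$X$&$p$&$J(p)$&type\\ \hline
$F_4$&5&134&$\tilde A_2+A_1$&$E_7$&13&46&$2A_1$\\
&7&13&$A_1+\tilde A_1$&&17&4&$A_1$\\
&11&3&$\tilde A_1$&$E_8$&7&1235678&$A_4+A_2+A_1$\\
$E_6$&5&1246&$A_2+2A_1$&&11&123568&$2A_2+2A_1$\\
&7&146&$3A_1$&&13&23568&$A_2+3A_1$\\
&11&4&$A_1$&&17&2357&$4A_1$\\
$E_7$&5&123567&$A_3+A_2+A_1$&&19&235&$3A_1$\\
&7&12357&$A_2+3A_1$&&23&46&$2A_1$\\
&11&235&$(3A_1)'$&&29&4&$A_1$
\end{tabular}
\end{table}

In every case, the coefficients of the highest root outside $J(p)$ have sum less than $p$. So $R_u(P_{J(p)})$ has class less than $p$. Note also that if $p_0\le p$, then $J(p_0)$ contains a $W^F$-conjugate of $J(p)$. Therefore $\UU(J(p_0))\subseteq\UU(J(p))$.

Let $u\in X^F$ have order $p$, and argue by induction on the rank. Suppose first that $C_X(u)^\circ$ is not solvable. Then it contains a nontrivial $\FF_q$-split torus, so after conjugation $u$ lies in a proper standard split Levi subgroup $M$. The number $\langle\rho,\alpha^\vee\rangle$ is the height of $\alpha^\vee$, which is the same in $M$ as in $X$. Thus $L_M=L_X\cap M$. By induction and Lemma \ref{l:levi}(2), we get $u\in\UU_M(L_M)\subseteq\UU_X(L_X)$.

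So assume that $C_X(u)^\circ$ is solvable. As $p$ is less than the Coxeter number, $u$ is not regular. The possible classes are listed in Table \ref{tab:K}, together with the least good prime $p_0$ for which they have prime order. In each row, all roots in the span of $K$ have $\lambda$-weight at most $1$. Hence $U_\lambda\le R_u(P_K)$ and $u\in\UU(K)$. It suffices to prove that $\UU(K)\subseteq\UU(J(p_0))$.

\begin{table}[ht]
\caption{Non-regular classes with solvable connected centralizer}\label{tab:K}
\footnotesize
\begin{tabular}{lllll|lllll}
$X$&class&$\lambda$&$p_0$&$K$&$X$&class&$\lambda$&$p_0$&$K$\\ \hline
$F_4$&$F_4(a_1)$&2202&11&3&$E_7$&$A_4+A_1$&1001010&5&123567\\
&$F_4(a_2)$&0202&7&13&$E_8$&$E_8(a_1)$&22202222&29&4\\
&$F_4(a_3)$&0200&5&134&&$E_8(a_2)$&22202022&23&46\\
$E_6$&$E_6(a_1)$&222022&11&4&&$E_8(a_3)$&20020222&19&235\\
&$D_5$&220202&11&35&&$E_8(a_4)$&20020202&17&2357\\
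&$E_6(a_3)$&200202&7&235&&$E_8(b_4)$&20020022&17&2356\\
&$D_5(a_1)$&121011&7&146&&$E_8(a_5)$&20020020&13&23568\\
&$A_4+A_1$&111011&5&1246&&$E_8(b_5)$&00020022&13&12356\\
&$D_4(a_1)$&000200&5&12356&&$E_8(a_6)$&00020020&11&123568\\
$E_7$&$E_7(a_1)$&2220222&17&4&&$D_7(a_1)$&20002002&11&23467\\
&$E_7(a_2)$&2220202&13&46&&$E_8(b_6)$&00020002&11&123567\\
&$E_7(a_3)$&2002022&11&235&&$E_6(a_1)+A_1$&10010102&11&123567\\
&$E_6(a_1)$&2002020&11&2357&&$D_7(a_2)$&10010101&11&123567\\
&$E_7(a_4)$&2002002&11&2356&&$D_5+A_2$&00002002&11&123467\\
&$E_7(a_5)$&0002002&7&12356&&$E_8(a_7)$&00002000&7&1234678
\end{tabular}
\end{table}

We use Lemma \ref{l:levi}(1) throughout. Apart from the six cases below, $K$ contains a $W^F$-conjugate of $J(p_0)$, and there is nothing to prove.

\smallskip
\emph{The classes $E_7(a_5)$, $E_8(b_4)$ and $E_8(b_5)$.} Apply (a) inside $\{5,6,7\}$ to replace $\{5,6\}$ by $\{5,7\}$. The resulting set is conjugate to $J(p_0)$.

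\smallskip
\emph{The three classes of $E_8$ with $K=\{1,2,3,5,6,7\}$.} Apply (b) inside $\{5,6,7,8\}$ to obtain $J(11)$.

\smallskip
\emph{The class $D_5$ in $E_6$ or ${}^2E_6$.} Apply (c) inside $\{3,4,5\}$ to obtain $J(11)$.

\smallskip
\emph{The classes $D_7(a_1)$ and $D_5+A_2$.} Here $K$ contains a set of type $A_3+A_2$, which is conjugate to $\{1,3,4,7,8\}$. Applying (d) inside $\{1,\dots,5\}$ gives $\{1,2,3,5,7,8\}$, a conjugate of $J(11)$.

\smallskip
\emph{The class $D_4(a_1)$ in ${}^2E_6$.} The first layer of $R_u(P_K)^F$ corresponds to the roots with $\alpha_4$-coefficient $1$. As a module for $\SL_3(q^2)$, it is the space of pairs of Hermitian forms on $\FF_{q^2}^3$. The coordinates at $\alpha_4$ and $\alpha_2+\alpha_4$ are the values of the two forms at one fixed vector. The forms give two quadratic equations in six variables over $\FF_q$, so they have a common nonzero isotropic vector by the Chevalley--Warning theorem. After conjugation both coordinates vanish, and the element then lies in $R_u(P_{J(5)})$.

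\smallskip
\emph{The class $E_8(a_7)$.} As a module for $\SL_5(q)$, the first layer of $R_u(P_K)^F$ is the space of quadruples $(b_1,\dots,b_4)$ of alternating forms on $E=\FF_q^5$. Exactly four roots of $R_u(P_K)$ do not involve $\alpha_4$. Their coordinates are the values of the $b_i$ on a basis of one fixed plane. To conjugate into $R_u(P_{J(7)})$, it is thus enough to find a plane which is totally isotropic for all the $b_i$.

The map $v\mapsto b_1(v,\cdot)\wedge\dots\wedge b_4(v,\cdot)\in\Lambda^4E^*\cong E$ is homogeneous of degree $4$. Over $\overline{\FF}_q$ its value is always a multiple of $v$, because $b_i(v,v)=0$. So it equals $f(v)v$ for a cubic form $f$ over $\FF_q$. By Chevalley--Warning, $f(v)=0$ for some $0\ne v\in E$. The linear forms $b_i(v,\cdot)$ are then dependent, so they have a common zero $w\notin\langle v\rangle$. Then $\langle v,w\rangle$ is the required plane.

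\smallskip
This completes the proof of Theorem \ref{t:good}.

\subsection{The Groups $G_2$ and ${}^3D_4$}

For $p\ge7$ take $Q=R_u(B)$, which has class $5$. Let $p=3$ or $5$, so that regular unipotent elements have order $p^2$. Let $\theta$ be the highest root, and let $Q_\theta$ be the product of the root subgroups with $\langle\alpha,\theta^\vee\rangle>0$. This group has class $2$.

In $G_2$, the nonzero non-regular diagrams are $01$, $10$ and $02$. Each has $U_\lambda\le Q_\theta$, so we take $Q=Q_\theta$.

In ${}^3D_4$, the $F$-stable nonzero non-regular diagrams are $0100$, $1011$, $0200$ and $2022$. The first three have $U_\lambda\le Q_\theta$. The last belongs to Jordan type $(5,3)$. So for $p=3$ we again take $Q=Q_\theta$.

For $p=5$ take $Q=U_{2022}$, which has class $3$. We must conjugate an arbitrary $u\in Q_\theta^F$ so that its $\alpha_2$-coordinate vanishes. Let $a$ be its coordinate at $\alpha_1+\alpha_2+\alpha_3+\alpha_4$. If $a=0$, conjugate by a representative of $s_1s_3s_4\in W^F$. Otherwise conjugate by $x_{-\alpha_1}(t)x_{-\alpha_3}(t^q)x_{-\alpha_4}(t^{q^2})$ with $t\in\FF_{q^3}$. The $\alpha_2$-coordinate becomes an $\FF_q$-valued polynomial $f(t)$ of degree $3$ on $\FF_{q^3}\cong\FF_q^3$, with cubic part $\pm at^{1+q+q^2}$. Monomials of degree less than $3(q-1)$ sum to zero over $\FF_q^3$, so
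\[
\sum_t f(t)^{q-1}=\sum_t t^{q^3-1}=-1.
\]
If $f$ had no zero, this sum would be $q^3=0$. So $f$ has a zero, as required.

\subsection{Exceptional Groups in Bad Characteristic}

We use the following form of the Lang--Nishimura specialization argument.

\begin{lem}\label{l:special}
Let $Y$ be an $F$-stable closed connected unipotent subgroup of $X$. If the elements of a dense open subset of $Y$ have diagram $\lambda$, then every $u\in Y^F$ is $X^F$-conjugate into $U_\lambda$.
\end{lem}

\begin{proof}
The diagram $\lambda$ is $F$-stable. As a variety over $\FF_q$, the group $Y$ is an affine space. By interpolation there is a morphism $\phi:\mathbb A^1\to Y$ over $\FF_q$ with $\phi(0)=u$ whose image meets the given open set. The set
\[
\Gamma=\{(t,gP_\lambda):g^{-1}\phi(t)g\in U_\lambda^\circ\}\subseteq\mathbb A^1\times X/P_\lambda
\]
is locally closed and $F$-stable. It projects injectively onto a cofinite subset of $\mathbb A^1$, so it has a unique component of dimension $1$. Let $C$ be the normalization of the closure of that component.

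Since $X/P_\lambda$ is projective, $C\to\mathbb A^1$ is finite. It is generically injective, hence purely inseparable and bijective. So the point of $C$ over $0$ is fixed by $F$. It gives an $F$-stable coset $gP_\lambda$, and we may take $g\in X^F$. Finally $g^{-1}ug\in U_\lambda$, because the condition $g^{-1}\phi(t)g\in U_\lambda$ is closed.
\end{proof}

Now let $X$ be adjoint, with $(X,p)$ one of the remaining cases:
\[
\begin{array}{lllll}
X&p&\mathcal C&\lambda&H\\ \hline
F_4&3&\tilde A_2+A_1&0101&A_2+\tilde A_2\\
E_6&3&2A_2+A_1&100101&3A_2\\
E_7&3&2A_2+A_1&0010010&A_5+A_2\\
E_8&3&2A_2+2A_1&00001000&4A_2\\
E_8&5&A_4+A_3&00010010&2A_4\text{ or }D_5+A_3
\end{array}
\]
The classes of elements of order $p$ are those whose labels involve only types $A_i$ or $\tilde A_i$ with $i<p$, together with $D_4(a_1)$ when $p=5$. Among them, $\mathcal C$ is the unique class of largest dimension, and $\lambda$ is its diagram. The highest root has $\lambda$-weight $2p-1$, so $U_\lambda$ has class less than $p$. We show that $Q=U_\lambda$ has the required property.

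Call an $F$-stable subsystem subgroup $H$ \emph{admissible} if it has the type shown in the last column. Such an $H$ meets $\mathcal C$, and $p$ is good for $H$. Apply Theorem \ref{t:good} to $H$, for $F$ and for its powers. We obtain an $F$-stable connected unipotent subgroup $Y\le H$ of exponent $p$ which meets every $H^F$-class of elements of order $p$, and which also meets $\mathcal C$. By maximality of $\dim\mathcal C$, the set $Y\cap\mathcal C$ is open in $Y$. Lemma \ref{l:special} now gives:
\begin{equation}\label{e:adm}
\text{if $H$ is admissible, every element of order $p$ in $H^F$ is $X^F$-conjugate into $U_\lambda$.}
\end{equation}

Let $u\in X^F$ have order $p$. Up to conjugacy, the Levi subsystem in its label is contained in that of $\mathcal C$, or in $A_2+3A_1$ (for $E_7$), or in $A_4+A_2+A_1$ or $D_4+A_2$ (for $p=5$). In all cases it lies in a subsystem from the last column.

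Let $T^\pm$ be an $F$-stable maximal torus on which $F$ acts as $t\mapsto t^{\pm q}$. Both signs occur except in type $E_6$, where one does. Every subsystem subgroup containing $T^\pm$ is $F$-stable. So $u$ has an $F$-fixed $X$-conjugate $u^\pm$ which is distinguished in a Levi subgroup $M^\pm\ge T^\pm$, where $M^\pm$ lies in an admissible subgroup. If $C_X(u)$ is connected, then $u$ is $X^F$-conjugate to $u^\pm$, and \eqref{e:adm} applies.

Next consider the following classes, where the type of the reductive quotient of $C_X(u)^\circ$ is given in brackets:
\begin{itemize}
\item in $F_4$: $\tilde A_1\ [A_3]$ and $A_2\ [A_2]$;
\item in $E_7$: $A_2\ [A_5]$ and $A_2+A_1\ [A_3T_1]$;
\item in $E_8$: $A_2\ [E_6]$ and $A_2+A_1\ [A_5]$;
\item in $E_8$ with $p=5$: $A_3+A_2\ [B_2T_1]$, $A_4\ [A_4]$, $A_4+A_1\ [A_2T_1]$, $A_4+2A_1\ [A_1T_1]$ and $D_4(a_1)+A_2\ [A_2]$.
\end{itemize}
Each has component group of order $2$, so it splits into two $X^F$-classes. The group $Z(M^\pm)^\circ$ is a maximal torus of $C_X(u^\pm)$ on which $F$ acts as $t\mapsto t^{\pm q}$. If $u^+$ and $u^-$ were $X^F$-conjugate, the Weyl group of the bracketed group would therefore contain $-1$. It never does. So $u$ is $X^F$-conjugate to $u^+$ or to $u^-$, and \eqref{e:adm} applies again.

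The only other classes of order $p$ with disconnected centralizer are $A_2$ in $E_6$, $2A_2$ in $E_8$, and, for $p=5$, the classes $D_4(a_1)$ and $D_4(a_1)+A_1$. In the first three cases, let $M$ be the centralizer in $X$ of an $F$-stable maximal torus of $C_X(u)$. Then $u$ is distinguished in $M'=[M,M]$. Choose an $F$-stable maximal torus of $M$, and let $N$ be generated by the root subgroups for the roots orthogonal to those of $M$. Then $N$ is $F$-stable and commutes with $M'$. It has type $2A_2$, $2A_2$ or $D_4$ respectively. If $p=3$, then $M'N$ is admissible and we are done.

Let $p=5$. Let $Y_1$ be the unipotent radical of the canonical parabolic subgroup of $u$ in $M'$. Let $Y_2$ be the product of the highest root subgroups of the simple factors of $N$, relative to an $F$-stable Borel subgroup. A general element of $Y_1Y_2$ lies in the class $2A_2+2A_1$ if $u$ has type $2A_2$, and in $D_4(a_1)+A_1$ if $u$ has type $D_4(a_1)$. These two classes have diagrams $\mu=00001000$ and $\mu=01000010$. By Lemma \ref{l:special}, $u$ is $X^F$-conjugate into one of the two groups $U_\mu$. The same is of course true if $u$ itself has type $D_4(a_1)+A_1$. Finally, a root $\sum a_i\alpha_i$ with $a_5\ge2$ or $a_2+a_7\ge2$ satisfies $a_4+a_7\ge2$. So $U_\mu\le U_\lambda$ in both cases.

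\subsection{Exceptional Multipliers}

By \cite[Section 6.1]{GLS}, the Schur multiplier of a simple group $S$ of Lie type in odd characteristic $p$ is a $p'$-group unless $p=3$ and $S$ is $A_6$, $\PSU_4(3)$, $\Omega_7(3)$ or $G_2(3)$. The first of these was treated in Section \ref{s:alt}.

In the other three cases, the $3$-wide subgroup found above is $R=Q_\theta^F$, where $Q_\theta$ is defined as for $G_2$. The element $\tau=\theta^\vee(-1)$ of $S$ inverts $R/[R,R]$. Let $\hat R$ be the preimage of $R$ in a central extension of $S$ by a $3$-group. The map $(a,b,c)\mapsto[a,b,c]$ on $\hat R$ has values in the center of the extension, and it induces a trilinear map on $R/[R,R]$. So $\tau$ both centralizes and inverts these values. Hence $\hat R$ has class $2$, and Lemma \ref{l:lift} applies.

\section{Groups of Lie type in characteristic different from $p$}\label{s:cross}

The following result completes the proof of Theorem \ref{t:main}.

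\begin{thm}\label{t:cross}
Let $G$ be quasi-simple, with $S=G/Z(G)$ of Lie type in characteristic different from $p$ and $S\not\cong A_6$. Then $G$ has a $p$-broad subgroup unless
\[
S=\PSL_n^\eps(q),\qquad 1<(q-\eps)_p<n_p,\qquad p\nmid|Z(G)|.
\]
In that case $G$ has a $p$-wide subgroup, and every $p$-subgroup of $G$ meeting all classes of elements of order $p$ has class at least $p-1$.
\end{thm}

In the Suzuki and Ree groups (including the Tits group), either the Sylow $p$-subgroups are abelian, or $p=3$ and there is one class of elements of order $3$. The group ${}^3D_4(q)$ has two classes of elements of order $3$. See \cite[Sections 4.7 and 4.10]{GLS}. We may therefore exclude the Suzuki and Ree groups, and also ${}^3D_4(q)$ when $p=3$.

Exceptional multipliers are now $p'$-groups. So we may assume that $G=X^F/Z$, where $X$ is simple and simply connected, $F$ is a Frobenius map, and $Z$ is a central $p$-subgroup. Centralizers of semisimple elements of $X$ are connected. Hence $p$-elements of $X^F$ which are conjugate in $X$ are conjugate in $X^F$.

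We claim no novelty for the next lemma (compare \cite[Section 4.10]{GLS}), but include a short proof.

\begin{lem}
The group $X^F$ has a $p$-broad subgroup.
\end{lem}

\begin{proof}
Let $T$ be an $F$-stable maximal torus, with cocharacter lattice $\Lambda$ and Weyl group $W$. Then $F$ acts on $\Lambda$ as $q\phi$, and by choosing $T$ in an $F$-stable Borel subgroup we may assume that $\phi$ has order prime to $p$. Let $\zeta\in\ZZ_p$ be the root of unity of $p'$-order congruent to $q^{-1}$ modulo $p$. By Springer \cite[Theorems 3.4 and 6.2]{Sp}, there is $w_1\in W$ such that the $\zeta$-eigenspace in $\Lambda\otimes\QQ_p$ of any element of $W\phi$ is $W$-conjugate to a subspace of that of $w_1\phi$.

An element of order $p$ in $X^F$ is $X$-conjugate to some $t\in T$, and $wF(t)=t$ for some $w\in W$. Regard $t$ as a vector $v\in\Lambda/p\Lambda$, so that $w\phi v=q^{-1}v$. The $p'$-part $g$ of $w\phi$ lies in $W\phi$ and also satisfies $gv=q^{-1}v$. By averaging over $\langle g\rangle$, we can lift $v$ to a $\zeta$-eigenvector of $g$ in $\Lambda\otimes\ZZ_p$. It follows that some $W$-conjugate of $t$ is fixed by $w_1F$. Thus a maximal torus of $X^F$ of type $w_1$ meets every class of elements of order $p$.
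\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cross}]
We may assume that $Z\ne1$. Then $X^F$ is $\SL_n^\eps(q)$ or $E_6^\eps(q)$, and $|Z|$ divides $p^a=(q-\eps)_p$. Let $D$ be a maximal torus on which $F$ acts as $t\mapsto t^{\eps q}$.

An element of order $p$ in $G$ lifts to a $p$-element $x$ with $x^p\in Z$. If $x^{p^a}=1$, then $x$ is conjugate into $D^F$. Otherwise $|Z|=p^a$ and $x^p$ generates $Z$, and we call $x$ \emph{large}. If there are no large elements, then $D^F/Z$ contains a $p$-broad subgroup.

Suppose that $x$ is large in type $E_6$. Then $x$ has order $9$ and $\eps q\equiv4$ or $7\pmod 9$. Since $x$ is $X$-conjugate to $x^{\eps q}$, it is $X$-conjugate to $x^{-2}$. Identify $\Lambda$ with the $E_6$ root lattice. A conjugate of $x$ in $D$ is represented by $v/3$ modulo $\Lambda$, where $v$ is a weight not in $\Lambda$. Then $wv=-2v+3r$ for some $w\in W$ and $r\in\Lambda$. Comparing lengths gives $(v,v)=4(v,r)-3(r,r)\in\ZZ$. But $(v,v)\in\frac43+2\ZZ$ for every weight outside $\Lambda$. So there are no large elements.

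Suppose that $x\in\SL_n^\eps(q)$ is large, with $x^p=\zeta I$. The map $c\mapsto c^{\eps q}$ permutes the $p$th roots of $\zeta$ transitively. So $x$ has characteristic polynomial $(t^p-\zeta)^{n/p}$ and determinant $\zeta^{n/p}$. This forces $n_p>p^a=|Z|$, which is the exceptional case of the theorem. Assume from now on that we are in this case, and that $Z=\langle\zeta I\rangle$.

Fix a basis, orthonormal if $\eps=-1$. Let $w$ be a monomial matrix with $n/p$ cycles of length $p$, each having one entry $\zeta$ and its other entries $1$. Then $w\in X^F$ and $w^p=\zeta I$. Let $A$ be the group of diagonal matrices whose entries are $p$th roots of unity with product $1$ on each cycle. For $b\in A$ we have $(bw^i)^p=w^{ip}\in Z$. Also $(w-1)^{p-1}$ annihilates the $\FF_p\langle w\rangle$-module $A$. So $A\langle w\rangle/Z$ has exponent $p$ and class at most $p-1$.

Every large element is conjugate to a power of $w$. Any other $p$-element $x$ with $x^p\in Z$ lies in $yZ$ for some $y$ with $y^p=1$. The Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ} says that among any $2p-1$ elements of $\ZZ/p$ there are $p$ with sum zero. Applying it repeatedly, and using $\det y=1$ for the last part, we divide the eigenvalues of $y$ into $n/p$ parts of size $p$, each with product $1$. So $y$ is conjugate into $A$. Thus $A\langle w\rangle/Z$ is $p$-wide.

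Finally, let $R/Z$ be any $p$-subgroup meeting all classes of elements of order $p$. Then $R$ contains a large element $x$ and a conjugate $y$ of $\operatorname{diag}(\omega,\omega^{-1},1,\dots,1)$, where $\omega$ has order $p$. Note that $n\ge p^2$.

For $p=3$ we argue as in the introduction of \cite{GR}. If $[x,y]$ were scalar, the eigenvalues of $y$ would force $[x,y]=1$. Then $x$ would act on the $\omega$-eigenline of $y$ by a scalar of order dividing $q-\eps$, which is impossible. So $R/Z$ is nonabelian.

For $p\ge5$, conjugate $R$ into the monomial group $C_{p^a}\wr S_n$, which contains a Sylow $p$-subgroup of $\GL_n^\eps(q)$. Then $x$ permutes the coordinates in cycles of length $p$. Also $y$ is diagonal, since it has only three distinct eigenvalues. In the permutation module $\FF_p^n$ we may write $y=e_i-e_j$. The vector $(x-1)^{p-2}(e_i-e_j)$ is nonzero and has at most $2p<n$ nonzero entries. So the commutator $[y,x,\dots,x]$ of weight $p-1$ is not scalar, and $R/Z$ has class at least $p-1$.
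\end{proof}

\section{Proof of Theorem \ref{t:abelian}}\label{s:abelian}

Let $p\ge7$. The Schur multipliers of alternating and sporadic groups are $p'$-groups. So by Section \ref{s:alt} and Theorem \ref{t:cross}, we may assume that $S$ is of Lie type in characteristic $p$.

The group $\PSL_2(q)$ has abelian Sylow $p$-subgroups. If $3\nmid q-\eps$, then $\PSL_3^\eps(q)$ has only two classes of elements of order $p$. In every other case we find two classes of elements of order $p$ with no commuting representatives.

If $3\mid q-\eps$, then $\SL_3^\eps(q)$ has three classes of regular unipotent elements. Suppose that two regular unipotent elements $u,u'$ commute. They lie in the same $F$-stable Borel subgroup $B$. Since $u'$ is a polynomial in $u$, they are conjugate under the connected $F$-stable group $H=\{\operatorname{diag}(t,1,t^{-1})\}R_u(B)$. As $C_H(u)=C_{R_u(B)}(u)$ is connected, they are conjugate under $H^F$. So distinct regular classes have no commuting representatives.

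Next, suppose that $u$ has an even diagram $\lambda$ and that $C_X(u)^\circ$ is solvable. The component group of $C_X(u)$ is a $p'$-group, so any unipotent $v$ commuting with $u$ lies in $R_u(C_X(u)^\circ)$. Taking $u\in U_\lambda^\circ$, this group is contained in $R_u(P_\lambda)=U_\lambda$, in which the class of $u$ is dense. Hence $\dim v^X\le\dim u^X$. In each column of the following table both classes are $F$-stable and have order $p$, and $\dim v^X>\dim u^X$. This deals with the groups listed.
\[
\begin{array}{c|cccccccc}
&G_2&F_4&E_6^\eps&E_7&E_8&{}^3D_4&\Sp_4&\Sp_8\\ \hline
u&G_2(a_1)&F_4(a_3)&D_4(a_1)&E_7(a_5)&E_8(a_7)&(5,3)&(2,2)&(4,4)\\
v&G_2&F_4(a_2)&A_4&A_6&A_6&(7,1)&(4)&(6,2)
\end{array}
\]

For the other classical groups we pass to Cayley transforms. Let $z$ be nilpotent of type $(r,1^{n-r})$ with $r\ge3$, and let $y$ be nilpotent with all blocks larger than $r$. Suppose that they commute. Since $zV$ has dimension $r-1$, we have $zV\le\ker y^{r-1}\le y^2V$. Then $z^{r-1}V\le y^{2r-4}zV=0$, a contradiction. For $\SL_n^\eps(q)$ with $n\ge4$, take $r=3$ and let $y$ have blocks of sizes between $4$ and $7$. For $\Sp_n(q)$ with $n=6$ or $n\ge10$, take $r=4$ and build $y$ from summands of types $(6)$, $(5,5)$ and $(7,7)$.

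Finally let $V$ be orthogonal of dimension $n\ge7$. Let the type of $y$ be one of $(7)$, $(7,1)$, $(4,4,1)$, $(5,5)$, $(5,5,1)$, together with further blocks of size $5$. Rescaling the form on one odd block shows that such a $y$ exists for either discriminant. The radical of $\ker y^2$ has codimension at most $1$ in $\ker y^2$. So some $\delta\in\FF_q^\times$ is not of the form $(v,v)$ with $v\in\ker y^2$.

Choose $e\ne0$ and $f$ with $(e,e)=(e,f)=0$ and $(f,f)=\delta$, and put $z(v)=(v,e)f-(v,f)e$. Then $z$ is skew-adjoint and $z^3=0$. The image of any conjugate of $z$ is a plane containing a vector $v$ with $(v,v)=\delta$. This plane is not contained in $\ker y^2$, so it is not $y$-invariant. Hence no conjugate of $z$ commutes with $y$. \qed

\section{Proof of Corollary \ref{c:char}}\label{s:char}

The case $p=2$ is \cite[Corollary 3]{GR}, so we continue to assume that $p$ is odd. We use the following result, proved for all primes in \cite[Section 5]{GR}. If $N\trianglelefteq G$ has a nontrivial $p$-broad subgroup, then for some $x\in N$ of order $p$, at most $|C_G(x)|$ irreducible characters of $G$ fail to lie over characters of $N$ of defect zero.

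If $O_p(G)\ne1$, apply this with $N=\Omega_1(Z(O_p(G)))$, which has no characters of defect zero. Otherwise $N=F^*(G)$ is a direct product of $t\ge1$ nonabelian simple groups, each of order divisible by $p$. If each has a $p$-broad subgroup, then so does $N$, and we are done.

So suppose that some factor $S$ has no $p$-broad subgroup. Write $k(\cdot)$ for the number of conjugacy classes. We claim that some $x\in S$ of order $p$ satisfies
\begin{equation}\label{e:k}
m\,k(S)\le|C_S(x)|,
\end{equation}
where $m$ is the number of $S$-classes in $x^{\Aut(S)}$. Granting this, we have $|x^G|\le tm|x^S|\le t|S|/k(S)$. By \cite{Ga},
\[
\frac{k(G)}{|G|}\le\frac{k(N)}{|N|}\le2^{1-t}\,\frac{k(S)}{|S|}.
\]
Since $t\le2^{t-1}$, it follows that $k(G)\le|C_G(x)|$, which is more than we need.

It remains to prove \eqref{e:k}. For $(HS,5)$ and $(He,7)$ we have $m\le2$. The class numbers are $24$ and $33$, and the centralizers of $p$-central elements have orders $500$ and $1029$ \cite{At}. For groups of Lie type we use the bound $k(S)\le27.2\,q^r$ of \cite[Theorem 1.1]{FG}, where $r$ is the rank of the algebraic group.

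In the exceptional case of Theorem \ref{t:cross}, let $x$ be the image of $\operatorname{diag}(\omega,\omega^{-1},1,\dots,1)$. Then $m\le p-1\le q$. Since $n\ge9$, we have $|C_S(x)|\ge|\SL^\eps_{n-2}(q)|\ge q^{n+5}$, and \eqref{e:k} follows.

The only other possibility is that $S$ has characteristic $p$ and is not of type $A_1$ or ${}^2G_2$. Let $x$ be a long root element. Then $m\le2$, with $m=1$ in type $A$, and $x$ is central in a Sylow $p$-subgroup, which has order $q^{|\Phi^+|}$. As $q\ge3$, this gives \eqref{e:k} whenever $|\Phi^+|\ge r+4$. In type $A_3$ we have $|C_S(x)|\ge2q^6$, and in type $C_2$ we have $|C_S(x)|=q^4(q^2-1)$. Both bounds suffice. In type $A_2$, we have $k(S)\le q^2+q+10\le q^3$ by \cite{SF}. \qed

\end{document}
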